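# Correspondences with infinitely many finite forward orbits, and the classes of composition loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piene and Shapiro proved that a correspondence on $\mathbb P^1$ with uncountably many finite forward orbits has a rational first integral. We classify the correspondences with *infinitely many* finite forward orbits. Each one descends, through a single rational function, to a semigroup of rational maps. In equal projection degrees this answers a question of Bellaïche over $\mathbb C$. We also extend the Piene–Shapiro degree theorem for rational composition loci to full Chow classes and arbitrary chains, and give a closed formula for two factors.

## 1. Results

A *correspondence* is a reduced complex curve $\Gamma\subset\mathbb P^1\times\mathbb P^1$ without fibre components. Let $\pi_1,\pi_2$ be the projections of its normalization, of degrees $n,m$. The *forward orbit* of $x$ consists of the points reached from $x$ by steps $z\mapsto w$ with $(z,w)\in\Gamma$.

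Let $\operatorname{Prep}(\Gamma)$ be the set of points with finite forward orbit. For the graph of a rational map $g$, this is the set $\operatorname{Prep}(g)$ of preperiodic points. A *first integral* is a nonconstant rational function $f$ with $f(z)=f(w)$ on $\Gamma$.

The best previous results are the following.

* Bellaïche [Be, Theorem 2.2.1] proved, on any curve, that a correspondence without a first integral has only finitely many finite *complete* sets, meaning sets invariant in both directions. See also [BMT, Bu]. He showed that $\operatorname{Prep}(\Gamma)$ is finite if $n>m$. For $n=m$ he raised the finiteness question for one-sided invariant sets [Be, §2].
* Piene and Shapiro [PS, Theorems 1.2 and 1.3] obtain a first integral if $\operatorname{Prep}(\Gamma)$ is uncountable, or if sufficiently many forward orbits have a common bound on their size. They note that $w=z^2$ has infinitely many finite forward orbits and no first integral.
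* Baker and DeMarco [BD, Theorem 1.2] proved that two rational maps of degree at least two with infinitely many common preperiodic points have the same preperiodic points. This treats unions of graphs of such maps.

We treat all correspondences, with no bound on the orbit sizes.

**Theorem A.** *Let $\Gamma$ have irreducible components $C_1,\dots,C_\ell$. Then $\operatorname{Prep}(\Gamma)$ is infinite if and only if there are nonconstant rational functions $f,g_1,\dots,g_\ell$ with*
$$f(w)=g_i(f(z))\quad\text{on }C_i\qquad(1\le i\le \ell)\tag{1}$$
*such that one of the following holds.*

*(a) Every $g_i$ is the identity, so $f$ is a first integral.*

*(b) After renumbering, $\deg g_1\ge2$ and every $g_i$ maps $\operatorname{Prep}(g_1)$ into itself.*

*In case (b), $\operatorname{Prep}(\Gamma)=f^{-1}(\operatorname{Prep}(g_1))$.*

If $C_i$ has degrees $(n_i,m_i)$, then (1) gives $\deg g_i=m_i/n_i$. Hence:

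**Corollary.** *If $\operatorname{Prep}(\Gamma)$ is infinite, then it is also backward invariant, and $n_i$ divides $m_i$ for every $i$. If moreover $n=m$, then $\Gamma$ has a first integral.*

For example, if $P,Q$ are nonconstant rational functions and $\deg P\nmid\deg Q$, then $P(w)=Q(z)$ has only finitely many finite forward orbits.

Our second theorem concerns composition loci. Let $\mathbf d=(d_1,\dots,d_\nu)$ with $d_i\ge2$, and put $N=\prod d_i$ and $e=2\sum(d_i-1)$. Let $V_N$ be the space of binary forms of degree $N$. Let $\mathcal C_{\mathbf d}\subset\operatorname{Gr}(2,V_N)$ be the closure of the set of pencils of maps $f_1\circ\dots\circ f_\nu$ with $\deg f_i=d_i$.

For $\nu=2$, [PS, Theorem 1.1(b)] expresses the Plücker degree as a coefficient of a localization sum. A closed form is given there for $d_2=2$, and the Chow class is left as a further question.

On symmetric polynomials in $x,y$, define
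$$T_r\varphi=\frac{-1}{2\,r!^2(x-y)^{2r-2}}\sum_{i,j=0}^r(-1)^{i+j}\binom ri\binom rj(i-j)^2\varphi(w_i,w_j),\qquad w_i=(r-i)x+iy .$$
Write $s_{a,b}$ for Schur polynomials and $\sigma_{a,b}$ for Schubert classes.

**Theorem B.** *(a) The locus $\mathcal C_{\mathbf d}$ has dimension $e$ and class*
$$[\mathcal C_{\mathbf d}]=\sum_{\substack{a+b=e\\ N-1\ge a\ge b\ge0}}\bigl(T_{d_\nu}\cdots T_{d_1}s_{a,b}\bigr)\,\sigma_{N-1-b,\,N-1-a}.$$

*(b) With $b_j=[v^{2j}]\bigl(\tfrac{2}{v}\sinh\tfrac v2\bigr)^{2r-2}$,*
$$\deg\mathcal C_{(r,s)}=\frac{(2r+2s-4)!}{r!\,(r-1)!\,s!\,(s-1)!}\sum_{j=0}^{s-1}(-1)^j(2j+1)!\binom{s-1}{j}r^{2s-2-2j}\,b_j .$$

*(c) Up to the target coordinate, exactly $\deg\mathcal C_{\mathbf d}$ distinct maps of type $\mathbf d$ are critical at $e$ given general points.*

Part (c) also removes the multiplicities from [PS, Corollary 6.10].

Section 2 proves Theorem A for $n\ge m$ by reduction to a finite field. For $n<m$, Section 3 constructs a measure that every branch of $\Gamma$ multiplies by a constant. Sections 4 and 5 use it to produce one endomorphism of an auxiliary curve. Section 6 then descends all components at once. Theorem B is proved independently in Section 7.

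## 2. The case $n\ge m$

This case works on any curve.

**Proposition 2.1.** *Let $\Gamma\subset X\times X$ be a correspondence on a smooth projective complex curve, with $\operatorname{Prep}(\Gamma)$ infinite. Then $n\le m$. If $n=m$, then $\Gamma$ has a first integral.*

*Proof.* Let $R$ be the ramification divisor of $\pi_1$. If $S$ is finite and forward invariant, then $\pi_1^{-1}S\subset\pi_2^{-1}S$. Thus
$$E(S)=\pi_2^*S-\pi_1^*S+R$$
is effective, of degree $(m-n)|S|+\deg R$. Since $|S|$ can be arbitrarily large, $n\le m$, as in [Be].

Suppose that $n=m$ and there is no first integral. Remove from $\operatorname{Prep}(\Gamma)$ the finitely many finite complete sets. The remaining set $\mathcal P$ is infinite and forward invariant.

Call a minimal nonempty forward-invariant subset of $\mathcal P$ a *sink*. Sinks are finite and pairwise disjoint, and every forward orbit in $\mathcal P$ contains one. A sink $T$ is not complete, so there is a point
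$$e_T\in\pi_2^{-1}T\setminus\pi_1^{-1}T.$$
The degree-zero divisor $\pi_2^*T-\pi_1^*T$ is therefore nonzero and has a negative coefficient. So $T$ meets $\pi_1(\operatorname{supp}R)$, and there are only finitely many sinks.

Spread out over a regular finitely generated ring with fraction field $K\subset\mathbb C$. We arrange that the curves are smooth and projective and that $\pi_1,\pi_2$ are finite and flat. We also arrange that the distinct points among the sinks and the $\pi_1(e_T)$ give disjoint sections.

The local ring at a closed point is dominated by a valuation ring of $K$ with the same finite residue field $\mathbb F_q$; take the lexicographic valuation of a regular system of parameters. Extend it to $\overline K$. This defines a reduction of points, denoted by a bar, which commutes with pullback of divisors by $\pi_1$ and $\pi_2$.

Every point of $\mathcal P$ reaches a sink, so it is algebraic over $K$. Hence $\mathcal P$ contains a strictly increasing sequence of finite, forward-invariant, Galois-stable sets $S$. Each $E(S)$ is Galois-stable and effective of degree $\deg R$. Its reduction is supported on points of degree at most $\deg R$ over $\mathbb F_q$, so only finitely many reductions occur.

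Choose $S\subsetneq S'$ with $\overline{E(S)}=\overline{E(S')}$. The reduction $\nu$ of the divisor $S'\setminus S$ is nonzero and effective, and
$$\Delta:=\pi_1^*\nu=\pi_2^*\nu .$$
Its support is forward invariant, so it contains $\overline T$ for some sink $T$.

The divisor $\Delta$ has the same mass $n\,\nu(\overline T)$ on $\pi_1^{-1}\overline T$ and on the set $\pi_2^{-1}\overline T$ containing it. But $\overline{e_T}$ lies in the second set and not in the first, and $\Delta=\pi_2^*\nu$ is positive there. This is a contradiction. ∎

## 3. A measure with constant Jacobian

In Sections 3–6 assume that $n<m$ and that $\operatorname{Prep}(\Gamma)$ is infinite. Proposition 2.1 gives $\delta_i:=m_i/n_i\ge1$ for all $i$. Number the components so that $C=C_1$ has $\delta=\delta_1>1$. **From now on $(n,m)$ denotes the degrees of $C$.**

Measures with continuous local potentials are pulled back by pulling back their potentials. Such measures have no atoms. Theorem A is invariant under $\operatorname{Aut}(\mathbb C)$, so the conjugation in the next statement is harmless.

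**Proposition 3.1.** *After conjugating $\Gamma$ by an automorphism of $\mathbb C$, there is a probability measure $\mu$ on $\mathbb P^1(\mathbb C)$ with continuous potentials such that $\pi_2^*\mu=\delta_i\,\pi_1^*\mu$ on every $C_i$.*

We adapt the determinant proof of equidistribution of small points, due to Baker and Rumely. For heights attached to correspondences, see [In]. We use two known facts.

*Product formula* [CM, Chapter 3]. Let $K$ be finitely generated over $\mathbb Q$. Then $\overline K$ carries absolute values $|\cdot|_v$, indexed by a measure space, such that $\log|a|_v$ is integrable with integral zero for every $a\in\overline K^*$. The archimedean ones come from embeddings in $\mathbb C$ and form a set of measure one.

*Fekete equidistribution* [BBW]. Let $L$ be an ample line bundle with a continuous semipositive metric on a compact Riemann surface $X$. For a basis $(s_a)$ of $H^0(L^j)$, put $\Delta_j(P)=\det(s_a(P_b))$, where $P\in X^{h^0(L^j)}$. Any sequence of configurations satisfying
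$$\log\|\Delta_j(P)\|\ge\sup\log\|\Delta_j\|-o(j^2)$$
equidistributes to the normalized curvature measure of $L$.

*Proof of Proposition 3.1.* Let all $C_i$ be defined over a finitely generated field $K$. Then $\operatorname{Prep}(\Gamma)\subset\mathbb P^1(\overline K)$. Otherwise it would be uncountable, and the two degrees of $\Gamma$ would be equal by [PS, Theorem 1.2].

**The metric.** Let $F(x,y)$ be a bihomogeneous equation of $C$. Put $F_0(x,y)=x\wedge y$ and
$$F_{k+1}(x,y)=\prod_{l=1}^nF_k(u_l,y),\qquad\text{where }F(x,y)=\prod_{l=1}^n(u_l\wedge y).$$
This product is a resultant, so $F_k$ is a form of bidegree $(m^k,n^k)$. The coefficients of $F_k(x,\cdot)$ have no common zero in $\mathbb P^1$.

Write $F_k(x,y)=\prod_l(y_l\wedge y)$ and set $\Phi_{k,v}(x)=m^{-k}\sum_l\log\|y_l\|_v$, using maximum norms. Then
$$\Phi_{k+1,v}(x)=\frac1m\sum_{l=1}^n\Phi_{k,v}(u_l).$$
Consequently $\sup|\Phi_{k+1,v}-\Phi_{k,v}|\le\delta^{-k}\sup|\Phi_{1,v}-\Phi_{0,v}|$. By the Nullstellensatz, the last supremum is bounded by an integrable function of $v$. Gauss's lemma and Mahler's inequalities now show that the limit $\Phi_v$ satisfies
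$$\bigl|\Phi_v(x)-m^{-k}\log\|F_k(x,\cdot)\|_v\bigr|\le\delta^{-k}c(v)\tag{2}$$
for an integrable function $c$.

The function $\Phi_v$ defines a metric on $\mathcal O(1)$. At archimedean $v$ it is continuous and semipositive by (2). If $x\in\operatorname{Prep}(\Gamma)$, the $n^k$ points $[y_l]$ lie in a fixed finite set. The product formula then gives
$$\int\Phi_v(x)\,dv=0.\tag{3}$$

**A bound for determinants.** Let $X$ be the normalization of $C_i$, and let $L$ be $\pi_1^*\mathcal O(1)$ or $\pi_2^*\mathcal O(1)$, with the induced metrics. We claim that
$$\int\sup\log\|\Delta_j\|_v\,dv\le o(j^2).\tag{4}$$
The supremum is over the countable set of $\overline K$-configurations, so it is measurable. At archimedean places these configurations are dense. The integral is independent of the basis, by the product formula.

Fix $k$. The section ring of $L$ is finite over the subring generated by the pulled-back coefficients of $F_k$. Thus $H^0(L^j)$ has a basis consisting of monomials in these coefficients, each multiplied by one of finitely many fixed sections.

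By (2), every such basis element has logarithmic norm at most $j\delta^{-k}c(v)+c_k(v)$, with $c_k$ integrable and independent of $j$. Expanding the determinant bounds the integral in (4) by $O(j^2\delta^{-k})+O_k(j\log j)$. Since $k$ is arbitrary, (4) follows.

**Conclusion.** The bundles $\pi_1^*\mathcal O(jm_i)$ and $\pi_2^*\mathcal O(jn_i)$ have the same degree, hence the same number of sections for large $j$. Infinitely many points of $X$ have both coordinates in $\operatorname{Prep}(\Gamma)$. We can therefore choose a configuration $P_{i,j}$ of such points at which both determinants are nonzero.

By (3) and the product formula, $\int\log\|\Delta(P_{i,j})\|_v\,dv=0$ for both determinants. Sum the nonnegative defects
$$\sup\log\|\Delta\|_v-\log\|\Delta(P_{i,j})\|_v$$
over both determinants and all $i$. By (4), the integral of this sum is $o(j^2)$. By Fatou's lemma, at some archimedean $v$ the sum itself is $o(j^2)$ along a subsequence.

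Let $\mu$ be the curvature measure of $\Phi_v$. Along this subsequence, $P_{i,j}$ equidistributes both to $\pi_1^*\mu/n_i$ and to $\pi_2^*\mu/m_i$, so these measures are equal. Finally, extend the embedding defining $v$ to an automorphism of $\mathbb C$. ∎

## 4. Local symmetries

In this section we use only that $C$ is irreducible, that $\delta>1$, and that $\mu$ is a probability measure with continuous potentials satisfying $\pi_2^*\mu=\delta\pi_1^*\mu$. Put $J=\operatorname{supp}\mu$.

A *symmetry* is a nonconstant holomorphic map $\sigma$ from a domain in $\mathbb P^1$ to $\mathbb P^1$ with $\sigma^*\mu=c\mu$ for a constant $c>0$. Let $\Sigma(D,I)$ be the set of symmetries on $D$ with $c\in I$.

**Lemma 4.1.** *(a) If the disc $D$ meets $J$ and $I\subset(0,\infty)$ is compact, then $\Sigma(D,I)$ is compact.*

*(b) Invertible germs of symmetries fixing a point $p\in J$ commute.*

*Proof.* (a) The defining equation passes to locally uniform limits, and it excludes constant limits. If the family were not normal, Zalcman's lemma would give a nonconstant rescaled limit $\varphi\colon\mathbb C\to\mathbb P^1$. Since $\mu$ has no atoms, $\varphi^*\mu=0$. This is impossible, because $\varphi(\mathbb C)$ meets $J$ by Picard's theorem.

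(b) A commutator $\tau$ preserves $\mu$ and has $\tau'(p)=1$. Suppose $\tau\ne\mathrm{id}$. Then the Leau–Fatou petals cover a punctured neighbourhood of $p$. On each petal, the iterates of $\tau$ or of $\tau^{-1}$ are injective and converge locally uniformly to $p$. So the petals have measure zero, contradicting $p\in J$. ∎

### Counting branches

The next two lemmas follow the inverse-branch method of Lyubich and Briend–Duval, used for correspondences in [Di].

Fix a sequence of forward and backward steps. Its *path curve* $Y$ is the normalization of the corresponding fibre product of copies of the normalization of $C$. It has coordinates $x_0,x_1,\ldots\colon Y\to\mathbb P^1$. Let $B$ be the set of critical values of $\pi_1$ and $\pi_2$, and put
$$\beta_Y=\frac1{\deg x_0}\sum_i(x_0)_*x_i^*[B].$$
For a simply connected domain $D$, a *good sheet* is a component of $x_0^{-1}(D)$ of degree one over $D$ on which every $x_i$ avoids $B$. On a good sheet, each $x_i\circ x_0^{-1}$ is a locally injective symmetry.

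**Lemma 4.2.** *There are at least $(1-\beta_Y(D))\deg x_0$ good sheets over $D$.*

*Proof.* The map $x_0$ can ramify only at points where some $x_i\in B$. At such a point take the least such $i$. Then $x_i$ is locally a holomorphic function of $x_0$, so the local degree of $x_0$ is at most the multiplicity of $x_i^*[B]$.

A component of degree $a\ge2$ over $D$ has total ramification at least $a-1$. Its local degrees at ramification points therefore sum to at least $a$. Thus on every component that is not good, $\sum_i x_i^*[B]$ has mass at least the degree of that component. ∎

For $k$ backward steps we have $\deg x_0=m^k$ and $\deg x_k=n^k$. Moreover,
$$\beta_Y\le\beta:=\sum_{i\ge0}m^{-i}(\pi_{2*}\pi_1^*)^i[B].$$
The measure $\beta$ is atomic, of finite mass $|B|\sum_i\delta^{-i}$. We call the maps $x_k\circ x_0^{-1}$ on good sheets *good inverse branches* of order $k$.

**Lemma 4.3.** *Let $D$ be simply connected and let $D'\Subset D$ be a subdomain. As $k\to\infty$:*

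*(a) All but $o(m^k)$ good inverse branches on $D$ map $D'$ to sets of diameter $o(1)$.*

*(b) For any open set $O$, at least $(\mu(O)-\beta(D)-o(1))m^k$ of them map $D'$ into $O$.*

*Proof.* (a) Give the sphere area one. The areas of the branches, counted with multiplicity, sum to at most $n^k$. So all but $\delta^{-k/2}m^k$ of them have area at most $\delta^{-k/2}$. A sequence of maps with area tending to zero is normal by Zalcman's lemma, and its limits are constant.

(b) Put $C^*=\pi_{1*}\pi_2^*$. Then $C^*\mu=m\mu$, and $\|C^*u\|_\infty\le n\|u\|_\infty$ for continuous functions $u$. Let $\nu$ be a smooth probability measure supported in $D'$. Writing $\nu-\mu=dd^cu$ shows that $m^{-k}(C^*)^k\nu\to\mu$.

Sheets that are not good contribute mass at most $\beta(D)$. So for any open $O'\Subset O$, at least $(\mu(O')-\beta(D)-o(1))m^k$ good branches send some point of $D'$ into $O'$. Apply (a) and exhaust $O$. ∎

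Call $p\in J$ a *dilation point* if some symmetry fixes it with multiplier $\lambda$ satisfying $0<|\lambda|<1$.

Dilation points are dense in $J$. Indeed, $\beta\perp\mu$, so by Besicovitch differentiation every open set meeting $J$ contains a disc $D$ with $\beta(D)<\mu(D)$. Choose discs $O\Subset D'\Subset D$ with $\mu(O)>\beta(D)$. Lemma 4.3 gives a good branch mapping $D'$ into $O$. Its fixed point attracts $J\cap D'$, so it lies in $J$ and is a dilation point.

In a linearizing coordinate at a dilation point, $\mu$ extends to a Radon measure $\tilde\mu$ on $\mathbb C$ which multiplication by $\lambda$ scales by a constant.

### Infinitely many symmetries

The rescaling in the next lemma is modelled on Levin's argument for rational maps [Le].

**Lemma 4.4.** *Suppose that $\Sigma(D,\{1\})$ is infinite for some disc $D$ meeting $J$. Then there is a disc $D_0$ meeting $J$, with a holomorphic coordinate $t$, such that every invertible symmetry germ from a point of $J\cap D_0$ into $D_0$ is affine in $t$.*

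*Proof.* Suppose first that $\mu$ is a positive multiple of Lebesgue measure in some coordinate disc. In that disc symmetries have constant $|\sigma'|$, and we are done. Assume from now on that there is no such disc.

Take distinct $\sigma_j\to\sigma$ in $\Sigma(D,\{1\})$, with $\sigma_j\ne\sigma$. Choose a dilation point $p\in D$ with $\sigma'(p)\ne0$. Near $p$, the maps $\tau_j=\sigma^{-1}\sigma_j$ preserve $\mu$ and tend to the identity.

We may assume that $\tau_j(p)\ne p$. Indeed, those $\tau_j$ that fix $p$ are linear in its linearizing coordinate, by Lemma 4.1(b). They have no other fixed point nearby, so we can pass to a subsequence and, if necessary, to a neighbouring dilation point.

Let $t$ be the linearizing coordinate at $p$, with multiplier $\lambda$. Choose $l_j\to\infty$ with $|\lambda|<|\lambda^{-l_j}\tau_j(0)|\le1$. Along a subsequence,
$$\lambda^{-l_j}\tau_j(\lambda^{l_j}t)\longrightarrow t+b,\qquad b\ne0.$$
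The group of translations preserving $\tilde\mu$ is thus nonzero. It is closed and invariant under multiplication by $\lambda$, so it contains a real line. Hence, on a small $t$-disc $D_0$, the real flow of a nonzero constant vector field $\xi$ preserves $\mu$.

The holomorphic vector fields whose real flows preserve $\mu$ are characterized by a linear distributional equation. They form a real vector space closed under locally uniform limits.

Let $q\in D_0$ be any dilation point, with linearizing coordinate $s$, multiplier $\kappa$ and extended measure $\tilde\mu_q$. We claim that every $\mu$-preserving field $\zeta(s)\partial_s$ near $q$ is constant.

The rescaled fields $|\kappa|^l\kappa^{-l}\zeta(\kappa^ls)\partial_s$ preserve $\tilde\mu_q$, and a subsequence converges to $\zeta(0)\partial_s$. So this constant field preserves $\tilde\mu_q$. Applied to $\xi$, this shows that $\tilde\mu_q$ is invariant under a line of translations.

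The flow of $(\zeta(s)-\zeta(0))\partial_s$ preserves $\mu$ and fixes $q$. By Lemma 4.1(b) it commutes with $s\mapsto\kappa s$, so this field equals $as\,\partial_s$. Since $q\in J$ is not an atom, $\operatorname{Re}a=0$. If $a\ne0$, then $\tilde\mu_q$ is invariant under rotations, hence under all translations, so it is a multiple of Lebesgue measure. We have excluded this, and the claim follows.

Finally, let $\sigma$ be a germ as in the statement, and choose a dilation point in its domain. By the claim, $\sigma^*\xi$ is a constant multiple of $\xi$ near that point. So $\sigma$ is affine in $t$. ∎

**Lemma 4.5.** *Under the hypothesis of Lemma 4.4, there is a holomorphic affine structure on the complement of a finite set $E\subset\mathbb P^1$ whose pullbacks by $\pi_1$ and $\pi_2$ agree.*

*Proof.* Put $\epsilon=\mu(D_0)/2$ and $E=\{y:\beta(\{y\})\ge\epsilon\}$. This set is finite and contains $B$. Call a simply connected domain *thin* if it meets $J$ and has $\beta$-measure less than $\epsilon$.

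Every $y\notin E$ lies in a thin domain. To see this, join $y$ to a point of $J$ by an arc containing no atom of $\beta$ except possibly $y$, and take a narrow neighbourhood of the arc.

Let $D'$ be a domain that meets $J$ and is relatively compact in a thin domain. By Lemma 4.3 there is a locally injective symmetry $\sigma\colon D'\to D_0$. Use $t\circ\sigma$ to define an affine structure on $D'$. By Lemma 4.4 and analytic continuation, it does not depend on $\sigma$.

Suppose that $D_1'\Subset D_1$ and $D_2'\Subset D_2$ are two such domains, both containing $y$. Choose $O\Subset D_0$ with $\mu(O)>\beta(D_1)+\beta(D_2)$, and consider the fibre $x_0^{-1}(y)$ for $k$ backward steps.

At least $(\mu(O)-\beta(D_1)-o(1))m^k$ of its points lie on good sheets over $D_1$ that map $D_1'$ into $O$. All but $(\beta(D_2)+o(1))m^k$ of its points lie on good sheets over $D_2$ that map $D_2'$ to a set of diameter $o(1)$. For large $k$, some point has both properties. The two resulting branches agree near $y$ and map $D_1'$ and $D_2'$ into $D_0$. So the structures glue on $\mathbb P^1\setminus E$.

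Near a point of $C$ with both coordinates in $J\setminus E$, the two pullbacks agree by Lemma 4.4. Since $C$ is irreducible, they agree wherever both are defined. ∎

## 5. Producing one endomorphism

Let $\Omega$ be an algebraic closure of $\mathbb C(z)$, and let $G=\operatorname{Aut}(\Omega/\mathbb C)$, with the topology of pointwise convergence. This is a totally disconnected locally compact group acting transitively on $\Omega\setminus\mathbb C$. Its compact open subgroups are the stabilizers $G_\theta$ of the nonconstant $\Omega$-points $\theta$ of complex curves.

For two such points, let $Z(\theta,\theta')$ be the irreducible complex curve with generic point $(\theta,\theta')$. Its projection degrees are $|G_\theta\theta'|$ and $|G_{\theta'}\theta|$. For $\gamma\in G$, the ratio of the second degree of $Z(\theta,\gamma\theta)$ to the first is
$$\delta(\gamma)=\frac{\operatorname{vol}(\gamma G_\theta\gamma^{-1})}{\operatorname{vol}(G_\theta)},$$
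where vol is Haar measure. This is independent of $\theta$ and multiplicative in $\gamma$.

Choose $\gamma_i\in G$ with $C_i=Z(z,\gamma_iz)$. To prove (1), it suffices to find
$$\text{a compact subgroup }W\supset G_z\ \text{ with }\ W\subset\gamma_iW\gamma_i^{-1}\text{ for all }i.\tag{5}$$
Indeed, the fixed field $\Omega^W$ is then $\mathbb C(f(z))$ by Lüroth's theorem. Each $\gamma_i$ maps this field into itself, so $f(\gamma_iz)=g_i(f(z))$.

Suppose the curves of $\theta,\theta'$ carry probability measures $\nu,\nu'$ with continuous potentials. Write $(\theta,\nu)\sim(\theta',\nu')$ if their pullbacks to $Z(\theta,\theta')$, normalized to mass one, agree. This can be tested on any finite cover, so it is a $G$-invariant equivalence relation. Thus
$$H=\{\gamma\in G:(z,\mu)\sim(\gamma z,\mu)\}$$
is a subgroup containing $G_z$ and all $\gamma_i$.

We use Willis's theorem [Wi] that the *scale*
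$$s(\gamma)=\min\{[U:U\cap\gamma U\gamma^{-1}]:U\text{ a compact open subgroup}\}$$
satisfies $s(\gamma^r)=s(\gamma)^r$ for $r\ge1$. Since the scale is a positive integer,
$$|G_z\gamma^rz|<2^r\text{ for some }r\quad\Longrightarrow\quad s(\gamma)=1.\tag{6}$$
The scale was applied to field automorphisms in [CH]. Its use for random walks that remain concentrated is inspired by [JRW].

**Proposition 5.1.** *Some $h\in H$ has $\delta(h)>1$ and $s(h)=1$.*

*Proof.* **Case 1: $\Sigma(D,\{1\})$ is infinite for some disc $D$ meeting $J$.**

In a local coordinate $\zeta$ centred at a point $y$, the affine structure of Lemma 4.5 is described by the function $A=t''/t'$, where $t$ is any affine chart. This function is holomorphic on a punctured neighbourhood. Call $y$ *conical* if $A$ has at most a simple pole, with residue $a-1$ for some $a\in\mathbb Q_{>0}$.

Under $\zeta=u^e$, the function $A$ becomes $eu^{e-1}A(u^e)+(e-1)/u$. So being conical is preserved in both directions by finite maps. All points outside $E$ are conical, and hence so are all points of their forward orbits under $C$.

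Choose $x\in\operatorname{Prep}(C)\setminus E$, with finite forward orbit $S$. At each $y\in S$ there is an affine chart of the form $t_y=\zeta^a\cdot(\text{unit})$. For a common denominator $N$ of the exponents, $T_y=t_y^N$ is a nonconstant holomorphic germ vanishing at $y$.

At a point of the normalization of $C$ over $(y,y')\in S^2$, the two charts differ by an affine map fixing zero. Thus
$$T_{y'}\circ\pi_2=c\,T_y\circ\pi_1,$$
with $c$ in a finite set $\Lambda$.

Fix $r$, and let $x'$ be sufficiently close to $x$. Every endpoint $w$ of an $r$-step path from $x'$ is close to some $y\in S$. It satisfies $T_y(w)=c_1\cdots c_rT_x(x')$ with $c_j\in\Lambda$. There are only $O((r+1)^{|\Lambda|})$ such $w$. So $|G_z\gamma_1^rz|$ grows at most polynomially, and $h=\gamma_1$ works by (6).

**Case 2: all these sets are finite.**

Let $P$ be the operator on $\ell^1(\Omega\setminus\mathbb C)$ that distributes the mass at each point equally among its $n$ successors under $C$. It is a contraction commuting with $G$. Put $p_k=P^k\mathbf 1_z$.

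We claim that for every $\epsilon>0$ there is a correspondence $Z_\epsilon$ with
$$(p_k\otimes p_k)(Z_\epsilon(\Omega))\ge1-\epsilon\qquad\text{for all }k.\tag{7}$$

Let $Y_k$ be the path curve of $k$ backward steps followed by $k$ forward steps. On each of its components,
$$\deg x_i=\deg x_{2k-i}=\delta^{-i}\deg x_0\qquad(0\le i\le k).$$
So $\beta_{Y_k}$ has mass at most $b=2|B|/(1-\delta^{-1})$. Fix a finite family of more than $b/\epsilon$ disjoint discs meeting $J$. For each $k$, one of these discs $D$ has $\beta_{Y_k}(D)<\epsilon$.

Each good sheet over $D$ gives an algebraic element $x_{2k}\circ x_0^{-1}$ of $\Sigma(D,\{1\})$. Only finitely many such maps occur as $k$ and $D$ vary. Let $Z_\epsilon$ be the union of the Zariski closures of their graphs.

By Lemma 4.2, the components of $Y_k$ that $(x_0,x_{2k})$ maps into $Z_\epsilon$ carry a fraction at least $1-\epsilon$ of $\deg x_0$. They carry the same fraction of $\deg x_k$. The fibre $x_k^{-1}(z)$ is the set of pairs of forward $k$-step paths from $z$. This proves (7).

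Taking $\epsilon=1/2$, we find $c>0$ and points $y_k$ with $p_k(y_k)\ge c$ for all $k$. Then (7) gives $p_k(Z_\epsilon(y_k))\ge1-\epsilon/c$, where $Z_\epsilon(y)$ denotes the finite fibre over $y$.

Choose $h_k\in G$ with $h_kz=y_k$. Then $h_k\in H$ and $\delta(h_k)=\delta^k$. The probability measures $\rho_k=h_k^{-1}p_k$ give mass at least $1-\epsilon/c$ to the fixed finite set $Z_\epsilon(z)$. So a subsequence converges in $\ell^1$ to a probability measure $\rho$ with $\rho(z)\ge c$.

Let $U_0\subset G_z$ be the pointwise stabilizer of a finite set so large that $\|u\rho-\rho\|_1\le c/4$ for all $u\in U_0$. Choose $r$ with $2^r>2[G_z:U_0]/c$. Then choose $i<j$ such that $\rho_i$ and $\rho_j$ are within $c/(16r)$ of $\rho$. Put $h=h_i^{-1}h_j$, so that $\delta(h)=\delta^{j-i}>1$.

Since $P^{j-i}\rho_i=h\rho_j$, we have $\|P^{j-i}\rho-h\rho\|_1\le c/(8r)$. Telescoping gives $\|P^{r(j-i)}\rho-h^r\rho\|_1\le c/8$. Therefore
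$$\|uh^r\rho-h^r\rho\|_1\le c/2\qquad(u\in U_0).$$
The measure $uh^r\rho$ has mass at least $c$ at $uh^rz$. Hence $h^r\rho$ has mass at least $c/2$ at every point of $U_0h^rz$. It follows that
$$|G_zh^rz|\le 2[G_z:U_0]/c<2^r,$$
and (6) applies. ∎

## 6. Proof of Theorem A

By Proposition 5.1 there is a compact open subgroup $U$ with $U\subset hUh^{-1}$. Write $U=G_\eta$, where $\eta$ is a nonconstant point of a smooth projective curve $Y$. Then $h\eta=g(\eta)$ for an endomorphism $g$ of $Y$ of degree $d=\delta(h)\ge2$. So $Y$ has genus zero or one.

Let $\mu_g$ be the measure of maximal entropy of $g$. It has continuous potentials and satisfies $g^*\mu_g=d\mu_g$.

We claim that $(z,\mu)\sim(\eta,\mu_g)$. On the normalization of $Z(z,\eta)$, with generic point $\theta$, write the difference of the two normalized pullbacks as $dd^cu$, with $u$ continuous. We have $(z,\mu)\sim(hz,\mu)$ and $(\eta,\mu_g)\sim(h\eta,\mu_g)$. Hence $u\circ\pi_2-d\cdot(u\circ\pi_1)$ is harmonic, and so constant, on the normalization of $Z(\theta,h\theta)$. The oscillation of $u$ therefore equals $d$ times itself, and $u$ is constant.

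It follows that
$$(\eta,\mu_g)\sim(\gamma\eta,\mu_g)\qquad\text{for all }\gamma\in H.\tag{8}$$

Call $g$ *exceptional* if $Y$ is elliptic, or if $g$ is conjugate to a power map, a Chebyshev polynomial up to sign, or a Lattès map. We prove (5) in the two cases separately.

### The non-exceptional case

Levin's theorem ([Le, Theorem 1]; see [GNY, §2.4]) gives the following. For non-exceptional $g$, a normal family of symmetries of $\mu_g$ without constant limits, on a disc centred in the Julia set, is finite. By Lemma 4.1(a), the sets $\Sigma(D,[1,d])$ for $\mu_g$ are finite for such discs.

**Step 1.** *There is a compact set $\mathcal K\subset H$ such that, for each $\gamma\in H$ with $1\le\delta(\gamma)\le d$, we have $h^{-j}\gamma h^j\in\mathcal K$ for all large $j$.*

Apply Section 4 to the graph of $g$. Fix a disc $D$ centred in the Julia set with $\beta(D)<1$. Given $\gamma$, remove a $\mu_g$-null arc containing the branch values of the first projection of $Z(\eta,\gamma\eta)$. On the complement $O$ this curve has a holomorphic branch $\tau$.

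For all large $j$, Lemma 4.3 gives an inverse branch $\sigma$ of $g^j$ mapping a fixed smaller concentric disc $D'$ into $O$. By (8), $g^j\circ\tau\circ\sigma$ belongs to the finite set $\Sigma(D',[1,d])$. It is a branch of
$$Z(g^j(\eta),g^j(\gamma\eta))=Z(\eta,h^{-j}\gamma h^j\eta).$$
So this curve belongs to a finite list independent of $\gamma$. Each curve in the list corresponds to one double coset of $U$, which proves Step 1.

In particular, $\delta(H)\cap[1,d]$ is finite. So $\delta(H)$ is cyclic, generated by some $\delta(h_0)>1$ with $h_0\in H$. Put $H^0=H\cap\ker\delta$.

**Step 2.** *Every compact subset of $H^0$ lies in a compact open subgroup.*

The groups $U_j=h^jUh^{-j}$ increase; let $U_\infty$ be their union. Suppose $\mathcal K$ is covered by $N$ left cosets of $U$. By Step 1, any finite subset of $H^0$ is covered by $N$ left cosets of some $U_j$. Thus $[H^0:U_\infty]\le N$.

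Let $L\subset H^0$ be open and compactly generated. Its open finite-index subgroup $L\cap U_\infty$ is compactly generated, so it lies in some $U_j$. Hence $L$ is compact.

**Step 3.** Write $h=h_0^{a}u$ and $\gamma_i=h_0^{a_i}u_i$, with $u,u_i\in H^0$. Here $a\ge1$, and $a_i\ge0$ because $\delta_i\ge1$. Let $Q\subset H^0$ be a finite union of left cosets of $U$ containing $G_z$, $u$ and all $u_i$.

By Step 1 and the inclusions $h^{-j}Uh^j\subset U$, the set $\bigcup_{j\ge0}h^{-j}Qh^j$ is relatively compact. By Step 2 it generates a compact open subgroup $W'$, and $h^{-1}W'h\subset W'$. Since $u\in W'$, we also have $h_0^{-a}W'h_0^a\subset W'$.

The groups $h_0^{-j}W'h_0^j$ with $0\le j<a$ generate a compact open subgroup $W$, again by Step 2. It satisfies $h_0^{-1}Wh_0\subset W$ and contains $G_z$ and all $u_i$. This gives (5).

### The exceptional case

There is a group $A$, either $\mathbb G_m$ or an elliptic curve, and a nonconstant map $A\to Y$ with the following property. The pullback of $\mu_g$ is a multiple of Haar measure on the maximal compact subgroup of $A(\mathbb C)$. After an isogeny, we may assume that $R=\operatorname{End}(A)$ is a maximal order. Lift $\eta$ to $\theta\in A(\Omega)$, and write $A$ additively.

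For $\gamma\in H$, the branches of $Z(\theta,\gamma\theta)$ multiply Haar measure by a constant, by (8). A branch at a point of the support is therefore affine in the uniformizing coordinate. So this curve is a coset of a connected algebraic subgroup of $A^2$. Consequently
$$N\cdot\gamma\theta=\alpha\theta+b\tag{9}$$
for some $N\ge1$, $\alpha\in R\setminus\{0\}$ and $b\in A(\mathbb C)$. In $A(\Omega)\otimes\mathbb Q$, write this as $\gamma\theta=\varphi_\gamma(\theta)$, where $\varphi_\gamma(x)=a_\gamma x+b_\gamma$.

Let $M$ be the monoid generated by $G_z$ and the $\gamma_i$. Choose a $\mathbb C$-valued place $\operatorname{sp}$ of $\Omega$ with $\operatorname{sp}z\in\operatorname{Prep}(\Gamma)$ and $\operatorname{sp}\theta\in A(\mathbb C)$. This is possible because $\operatorname{Prep}(\Gamma)$ is infinite.

For $\gamma\in M$, the point $\gamma z$ lies in the forward orbit of $z$. So $\operatorname{sp}(\gamma z)$ takes finitely many values. Since $(\gamma z,\gamma\theta)$ lies on $Z(z,\theta)$, the set
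$$T=\{\operatorname{sp}(\gamma\theta):\gamma\in M\}$$
is finite. By (9) it lies in $A(\mathbb C)$. We draw two consequences.

*The multipliers are integral.* The $G_\theta$-conjugates of $\gamma\theta$ differ by torsion points, so they have distinct specializations. Since $G_zM\subset M$, we get $|(G_z\cap G_\theta)\gamma\theta|\le|T|$ for $\gamma\in M$. Thus the first degree of $Z(\theta,\gamma\theta)$ is bounded on $M$.

If $\Lambda$ is the period group of $A$, this degree equals $[\Lambda:\Lambda\cap a_\gamma^{-1}\Lambda]$, the norm of the denominator ideal of $a_\gamma$. Applying the bound to the powers of $\gamma$ gives $a_\gamma\in R$.

*There is a common fixed point.* The invertible affine maps $\varphi_\gamma$, $\gamma\in M$, form a monoid. The image of $T$ in $A(\mathbb C)\otimes\mathbb Q$ is the orbit of $\operatorname{sp}\theta$ under it. Each $\varphi_\gamma$ permutes this finite set and so fixes its barycentre.

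Translating $\theta$ by a point of $A(\mathbb C)$, we may therefore assume that $\gamma\theta-a_\gamma\theta$ is torsion for all $\gamma\in M$. For $\gamma\in G_z\cup\{\gamma_1,\dots,\gamma_\ell\}$, only finitely many such differences occur. After multiplying $\theta$ by a positive integer, they all vanish.

Let $W$ be the stabilizer of the finite set $R^\times\theta$. It is compact and open. It contains $G_z$, because $a_\gamma$ is a unit for $\gamma\in G_z$. It also stabilizes $a_{\gamma_i}R^\times\theta=\gamma_i(R^\times\theta)$. This gives (5).

### Conclusion

When the degrees of $\Gamma$ are equal, Proposition 2.1 gives (a). Otherwise we have proved (1), with $\deg g_1\ge2$.

By (1), every point of $f(\operatorname{Prep}(\Gamma))$ has finite orbit under the semigroup generated by the $g_i$. So $g_1$ and $g_1\circ g_i$ share infinitely many preperiodic points. By [BD] they have the same ones. If $y\in\operatorname{Prep}(g_1)$, it follows that $g_1(g_i(y))\in\operatorname{Prep}(g_1)$, and hence $g_i(y)\in\operatorname{Prep}(g_1)$. This is (b).

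Conversely, in case (a) every orbit is finite. In case (b), let $f(x)\in\operatorname{Prep}(g_1)$. The semigroup orbit of $f(x)$ consists of $g_1$-preperiodic points defined over a single finitely generated field. There are finitely many such points, by Northcott's theorem in Moriwaki's form [Mo]. So $x\in\operatorname{Prep}(\Gamma)$. The opposite inclusion follows from (1). Hence $\operatorname{Prep}(\Gamma)=f^{-1}(\operatorname{Prep}(g_1))$, which is infinite. ∎

## 7. Proof of Theorem B

**(a)** We iterate the Grassmann-bundle construction of [PS]. Let $X_{\nu+1}$ be a point, with $\mathcal S_{\nu+1}=V_1$. Let
$$X_i=\operatorname{Gr}_2(\operatorname{Sym}^{d_i}\mathcal S_{i+1})\longrightarrow X_{i+1},$$
with tautological bundle $\mathcal S_i$. Two independent binary forms of equal degree are algebraically independent. So multiplication of forms defines a morphism $X_1\to\operatorname{Gr}(2,V_N)$. Its image is $\mathcal C_{\mathbf d}$, and $\dim X_1=e$.

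By a degree count, the points over a base-point-free pencil are its decompositions of type $\mathbf d$, up to changes of the intermediate coordinates.

Write a general composite as $F\circ f_\nu$, with $\nu\ge2$. The factor $f_\nu$ is simply branched and indecomposable. Its critical values have distinct images under $F$, none of which is a critical value of $F$. Under these conditions, [PS, Lemma 4.3] gives the monodromy group $S_{d_\nu}\wr\operatorname{Mon}(F)$.

A block of this group that meets two fibres of $f_\nu$ contains both. So there is only one block system with blocks of size $d_\nu$, and the right factor is unique. Induction on $\nu$ shows that $X_1\to\mathcal C_{\mathbf d}$ is birational.

Let $x,y$ be the Chern roots of $\mathcal S_{i+1}^*$, and put $r=d_i$. The Gysin formula for Grassmann bundles [FP, Chapter 4] pushes a symmetric polynomial $\varphi$ in the roots of $\mathcal S_i^*$ forward to
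$$\sum_{a<b}\frac{\varphi(w_a,w_b)}{\prod_{l\ne a,b}(w_a-w_l)(w_b-w_l)}.$$
Since $w_a-w_l=(l-a)(x-y)$, this equals $T_r\varphi$. Thus $\int_{\mathcal C_{\mathbf d}}\varphi=T_{d_\nu}\cdots T_{d_1}\varphi$ for $\varphi$ homogeneous of degree $e$. Schubert duality gives (a).

**(b)** Put $u=x+y$ and $v=x-y$, so that $w_i+w_j=ru+(r-i-j)v$. The identity
$$\sum_{i,j}(-1)^{i+j}\binom ri\binom rj(i-j)^2t^{i+j}=-2rt(1-t)^{2r-2},$$
evaluated at $t=\exp(-v)$, gives
$$T_r\exp(u)=\frac{\exp(ru)}{r!\,(r-1)!}\Bigl(\frac2v\sinh\frac v2\Bigr)^{2r-2}.\tag{10}$$

On $\operatorname{Gr}(2,V_s)$, the integral of a symmetric polynomial $\varphi$ is $[x^sy^{s-1}](x-y)\varphi$. Apply this coefficient functional to $(u+\tau v)^{2s-2}$. The result is
$$\binom{2s-2}{s-1}(1-\tau^2)^{s-1}-\binom{2s-2}{s}(1+\tau)^s(1-\tau)^{s-2}.$$
Its even part in $\tau$ is
$$\frac{(2s-2)!}{s!\,(s-1)!}\,\frac{d}{d\tau}\bigl[\tau(1-\tau^2)^{s-1}\bigr].$$
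Comparing coefficients gives
$$\int_{\operatorname{Gr}(2,V_s)}\frac{u^{2s-2-2j}\,v^{2j}}{(2s-2-2j)!}=\frac{(-1)^j(2j+1)!}{s!\,(s-1)!}\binom{s-1}{j}.$$
The degree equals $(2r+2s-4)!\int T_r\exp(u)$, so (10) proves (b).

**(c)** The Wronskian of a pencil is nonzero and linear in the Plücker coordinates. Each prescribed critical point is therefore a hyperplane condition.

Let $\mathcal C^\circ\subset\mathcal C_{\mathbf d}$ be the open set of smooth points with squarefree Wronskian. These pencils are base-point free. The set is nonempty, because a general composite has only simple critical points.

Consider the incidence scheme of a pencil and an ordered $e$-tuple of distinct zeros of its Wronskian. Its part over $\mathcal C_{\mathbf d}\setminus\mathcal C^\circ$ has dimension less than $e$, so a general tuple avoids it. Its part over $\mathcal C^\circ$ is étale over $\mathcal C^\circ$, hence smooth of dimension $e$. By generic smoothness, the fibre over a general tuple is finite and reduced. It therefore consists of exactly $\deg\mathcal C_{\mathbf d}$ points. ∎

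For example, $[\mathcal C_{(2,2)}]=3\sigma_{2,0}+6\sigma_{1,1}$, and (b) gives
$$\deg\mathcal C_{(2,s)}=\tfrac12\binom{2s}{s}(4^s-3^s).$$
For $s=2,3,4,5$ these are the values $21,\ 370,\ 6125,\ 98406$ tabulated in [PS].

## References

[BBW] R. Berman, S. Boucksom, D. Witt Nyström, *Fekete points and convergence towards equilibrium measures on complex manifolds*, Acta Math. 207 (2011).

[BD] M. Baker, L. DeMarco, *Preperiodic points and unlikely intersections*, Duke Math. J. 159 (2011).

[Be] J. Bellaïche, *On self-correspondences on curves*, Algebra Number Theory 17 (2023); arXiv:2004.09689.

[BMT] J. Bell, R. Moosa, A. Topaz, *Invariant hypersurfaces*, J. Inst. Math. Jussieu 21 (2022).

[Bu] M. Buchacher, *On finite orbits of infinite correspondences*, arXiv:2511.07172.

[CH] Z. Chatzidakis, E. Hrushovski, *An invariant for difference field extensions*, arXiv:0902.0844.

[CM] H. Chen, A. Moriwaki, *Arakelov Geometry over Adelic Curves*, Lecture Notes in Math. 2258, Springer, 2020.

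[Di] T.-C. Dinh, *Distribution des préimages et des points périodiques d'une correspondance polynomiale*, Bull. Soc. Math. France 133 (2005).

[FP] W. Fulton, P. Pragacz, *Schubert Varieties and Degeneracy Loci*, Lecture Notes in Math. 1689, Springer, 1998.

[GNY] D. Ghioca, K. D. Nguyen, H. Ye, *The Dynamical Manin–Mumford Conjecture and the Dynamical Bogomolov Conjecture for split rational maps*, arXiv:1511.06081.

[In] P. Ingram, *Canonical heights for correspondences*, arXiv:1411.1041.

[JRW] W. Jaworski, J. Rosenblatt, G. Willis, *Concentration functions in locally compact groups*, Math. Ann. 305 (1996).

[Le] G. M. Levin, *Symmetries on Julia sets*, Math. Notes 48 (1990).

[Mo] A. Moriwaki, *Arithmetic height functions over finitely generated fields*, Invent. Math. 140 (2000).

[PS] R. Piene, B. Shapiro, *Composition loci, invariant Bezoutians, and finite-orbit correspondences*, arXiv:2611.16763.

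[Wi] G. Willis, *The structure of totally disconnected, locally compact groups*, Math. Ann. 300 (1994); and *Further properties of the scale function on a totally disconnected group*, J. Algebra 237 (2001).
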